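\documentclass[11pt,reqno]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\set}{\lbrace}{\rbrace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\title[An elementary counterexample to Problem 155]
{An elementary counterexample to\\Scottish Book Problem 155}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B20, Secondary 46B04, 54E40}
\keywords{Banach space, local isometry, truncation, Scottish Book}

\begin{document}

\begin{abstract}
We give a short proof of Ishiki's theorem that a bijection between real
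Banach spaces can be isometric on all closed balls of radius $1/4$ without
being an isometry. Our example maps $\ell_\infty$ onto
$\ell_\infty\oplus_\infty c_0$. It is obtained by changing a bounded map on
a family of separated balls according to one explicit formula. An induction
over the natural numbers selects the balls.
\end{abstract}

\maketitle

\section{Introduction}

In Problem~155 of the Scottish Book \cite{mauldin}, Mazur and Sternbach
consider a bijection $U\colon X\to Y$ between real Banach spaces. They
assume that each $x\in X$ is the center of a closed ball
$B_X(x,r)=\set{x'\in X\mid\norm{x'-x}\le r}$, with $r>0$, on which $U$ is
isometric. They ask whether $U$ is then isometric on all of $X$.

For separable $X$ the answer is yes, by a theorem of Mori
\cite[Theorem~3]{mori}. It is also yes when $U^{-1}$ is continuous, as the
proposers remarked; Basso gave a proof by metric geometry
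\cite[Corollary~1.3]{basso}. Ishiki showed that the general answer is no,
even when every ball has radius $1/4$ \cite[Theorem~1.1]{ishiki}. His
spaces are built by a transfinite recursion of length
$(2^{\mathfrak c})^+$, where $\mathfrak c=2^{\aleph_0}$. Its successor steps
use metric adjunctions and quotients involving Lipschitz-free spaces, and
its limit steps use a coherent system of linear retractions.

We prove Ishiki's theorem with two classical sequence spaces.

\begin{theorem}\label{thm:main}
Let $X=\ell_\infty$ and $Y=\ell_\infty\oplus_\infty c_0$. There is a
bijection $U\colon X\to Y$ which is not an isometry and satisfies
\[
\norm{U(x)-U(x')}=\norm{x-x'}
\quad\text{whenever }\norm{x-x'}\le1.
\]
In particular, $U$ is isometric on $B_X(x,1/4)$ for every $x\in X$.
\end{theorem}

We start from a bounded map which preserves distances up to $1$ and records
its argument in the tail of a $c_0$ component. We call this record a label.
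Lemma~\ref{lem:modification} changes the map inside a large ball so that
the center goes to any prescribed point. Short distances are still
preserved, and the image of every other point keeps its label. Since
$\ell_\infty$ contains continuum many separated balls of arbitrary radii,
each missing point can be given its own ball. These changes remove some
old values from the image, so we arrange the balls in countably many
generations, each of which supplies the points missed by the preceding one.
The spaces stay fixed throughout. The proof needs no transfinite recursion,
no duality, and no extension theorem.

The plan of adding missing points to the image of a map which preserves a
fixed range of distances is due to Ishiki \cite{ishiki}. Two further ideas
are adapted from Colbrook and Sadeghi \cite[Sections~3 and~4]{cs}, who
present a nonexpansive bijection from the unit ball of $\ell_1$ onto that
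of $c_0$. These are the use of $c_0$ tails as labels which survive
coordinatewise truncation, and the filling of the target in countably many
rounds. What we add is formula \eqref{eq:F}, which preserves short distances
exactly, and the use of one ball for each target point, which takes the
place of their descriptive set theory.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:tools} introduces truncations, the initial map, and the
labels. Section~\ref{sec:modification} treats a single ball.
Section~\ref{sec:counterexample} proves Theorem~\ref{thm:main} and ends
with a question about density.

\medskip
\noindent\textbf{Conventions and notation.}
Scalars are real, and $\N=\set{1,2,\dots}$. All norms are supremum norms,
and $\oplus_\infty$ denotes the direct sum with the maximum norm. We put
$t_+=\max\set{t,0}$. A map $T$ \emph{preserves short distances} if
$\norm{T(x)-T(x')}=\norm{x-x'}$ whenever $\norm{x-x'}\le1$.

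\section{Metric tools}\label{sec:tools}

\subsection{Truncation}

For $a\in\R$ and $t\ge0$, put
\[
[a]_t=\max\set{-t,\min\set{a,t}}.
\]
For a bounded family $u$ of real numbers, define $[u]_t$ entry by entry.
Since $\abs{[a]_t}\le\abs{a}$, this operation maps each of the spaces
$\ell_\infty(I)$ and $c_0(I)$, and each finite direct sum of such spaces,
into itself. It has the following standard properties.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T:lip}
$\norm{[u]_s-[v]_t}\le\max\set{\norm{u-v},\abs{s-t}}$.
\item\label{T:ends}
$[u]_0=0$, and $[u]_t=u$ if $t\ge\norm{u}$.
\item\label{T:tail}
If $u\in c_0(I)$ and $t>0$, then $[u]_t$ and $u$ differ in only finitely
many entries.
\end{enumerate}
The first holds because $\max$ and $\min$ are 1-Lipschitz on $\R^2$ with
the maximum norm. The other two follow from $[a]_0=0$ and from $[a]_t=a$
for $\abs{a}\le t$.

\subsection{The bounded seed}

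From now on,
\[
X=\ell_\infty,\qquad
Z=\ell_\infty(\N\times\Z)\oplus_\infty c_0(\N\times\N),\qquad
Y=Z\oplus_\infty X.
\]
Reindexing the coordinates identifies $Y$ isometrically with
$\ell_\infty\oplus_\infty c_0$. Define $W\colon X\to Z$ by
\[
W(x)=\biggl(
\bigl([x_i-k]_1\bigr)_{i\in\N,\,k\in\Z},\
\Bigl(\frac{\tanh x_i}{i+j}\Bigr)_{i,j\in\N}
\biggr).
\]

\begin{lemma}\label{lem:seed}
The map $W$ is 1-Lipschitz, preserves short distances, and satisfies
$\norm{W(x)}\le1$ for all $x\in X$.
\end{lemma}

\begin{proof}
Each entry of $W(x)$ is a 1-Lipschitz function of $x$ with values in
$[-1,1]$. Suppose that $\norm{x-x'}\le1$, and fix $i\in\N$. An integer $k$
nearest to $(x_i+x_i')/2$ is within distance $1$ of both $x_i$ and $x_i'$.
The $(i,k)$ entry in the first component of $W(x)-W(x')$ is therefore
$x_i-x_i'$. Taking the supremum over $i$ gives
$\norm{W(x)-W(x')}\ge\norm{x-x'}$.
\end{proof}

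\subsection{Labels}

Let $y\in Y$, and let $(c_{ij})$ be its component in $c_0(\N\times\N)$. We
call $x\in X$ a \emph{label} of $y$ if
\[
c_{ij}=\frac{\tanh x_i}{i+j}
\quad\text{for all but finitely many pairs }(i,j).
\]
In that case $\tanh x_i=\lim_{j\to\infty}(i+j)c_{ij}$ for every $i$, so $y$
has at most one label. Define $\pi\colon Y\to X$ by letting $\pi(y)$ be the
label of $y$ if there is one, and $0$ otherwise. Then
\begin{equation}\label{eq:seed-label}
\pi(W(x),0)=x\quad\text{for all }x\in X.
\end{equation}

\section{A modification on one ball}\label{sec:modification}

The next lemma bends the map $x\mapsto(W(x),0)$ so that it reaches a given
point. Away from the center of the ball, the $Z$ component preserves short
distances. Near the center, the $X$ component does so. The two regions
overlap, and each component is free to move where the other is at work.

\begin{lemma}\label{lem:modification}
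Let $p\in X$ and $y\in Y$, and put $R=\norm{y}+1$. There is a map
$F=F_{p,y}\colon X\to Y$ with the following properties.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:hit}
$F(p)=y$.
\item\label{F:outside}
$F(x)=(W(x),0)$ whenever $\norm{x-p}\ge5R$.
\item\label{F:short}
$F$ preserves short distances.
\item\label{F:label}
$\pi(F(x))=x$ whenever $x\ne p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=(z,v)\in Z\oplus_\infty X$ and $d(x)=\norm{x-p}$. Define
$F=(F_1,F_2)$ by
\begin{equation}\label{eq:F}
F_1(x)=z+[W(x)-z]_{d(x)},\qquad
F_2(x)=[v+x-p]_{(5R-d(x))_+}.
\end{equation}
We always have $\norm{W(x)-z}\le R$. If $d(x)\le2R$, then
$\norm{v+x-p}\le3R\le5R-d(x)$. Hence \ref{T:ends} gives
\begin{alignat}{2}
F_1(x)&=W(x)&\qquad&\text{if }d(x)\ge R,\label{eq:outer}\\
F_2(x)&=v+x-p&\qquad&\text{if }d(x)\le2R.\label{eq:inner}
\end{alignat}
It also gives $F_1(p)=z$, and $F_2(x)=0$ for $d(x)\ge5R$. This proves
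\ref{F:hit} and \ref{F:outside}.

Since $W$ and $d$ are 1-Lipschitz, \ref{T:lip} shows that $F_1$ and $F_2$,
and hence $F$, are 1-Lipschitz. Let $\norm{x-x'}\le1$. Then
$\abs{d(x)-d(x')}\le1\le R$, so the numbers $d(x)$ and $d(x')$ are both at
least $R$ or both at most $2R$. We obtain
$\norm{F(x)-F(x')}\ge\norm{x-x'}$ from \eqref{eq:outer} and
Lemma~\ref{lem:seed} in the first case, and from \eqref{eq:inner} in the
second. This proves \ref{F:short}.

Finally, let $x\ne p$, so that $d(x)>0$. Apply \ref{T:tail} to the $c_0$
component of $W(x)-z$. It shows that the $c_0$ components of $F_1(x)$ and
$W(x)$ differ in only finitely many entries. Thus $F(x)$ has label $x$,
which proves \ref{F:label}.
\end{proof}

\section{The counterexample}\label{sec:counterexample}

We first reserve a ball for each target point in each generation, and then
decide on which balls to apply Lemma~\ref{lem:modification}.

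\subsection{Separated balls}

The elements of $Y$ are real families on a fixed countable set, so
$\N\times Y$ has cardinality $\mathfrak c$. Fix an injection
$\sigma\colon\N\times Y\to\set{-1,1}^{\N}\subset X$. For $n\in\N$ and
$y\in Y$, put
\[
R_y=\norm{y}+1,\qquad
p_{n,y}=6R_y\,\sigma(n,y),\qquad
B_{n,y}=B_X(p_{n,y},5R_y).
\]
If $(n,y)\ne(n',y')$, then the two centers have opposite signs in some
coordinate, so their distance is $6(R_y+R_{y'})$. Consequently,
\begin{equation}\label{eq:gap}
\operatorname{dist}(B_{n,y},B_{n',y'})\ge R_y+R_{y'}\ge2.
\end{equation}
In particular, $X$ is partitioned by the sets
\[
X_n=\bigcup_{y\in Y}B_{n,y}\quad(n\ge1),\qquad
X_0=X\setminus\bigcup_{n\ge1}X_n.
\]

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We define $U$ on $X_n$ by induction on $n$. On $X_0$, put $U(x)=(W(x),0)$.
Let $n\ge1$, and suppose that $U$ is defined on $X_{n-1}$. Put
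\[
M_n=\set{y\in Y\mid \pi(y)\in X_{n-1}\text{ and }U(\pi(y))\ne y}.
\]
For $y\in Y$ and $x\in B_{n,y}$, define
\[
U(x)=
\begin{cases}
F_{p_{n,y},\,y}(x),& y\in M_n,\\
(W(x),0),& y\notin M_n.
\end{cases}
\]
This defines $U$ on all of $X$.

To see that $U$ is bijective, observe that the sets $M_n$ are pairwise
disjoint and that their union is
\[
M=\set{y\in Y\mid U(\pi(y))\ne y}.
\]
By \ref{F:hit}, the map $U$ sends
$P=\set{p_{n,y}\mid n\in\N,\ y\in M_n}$ bijectively onto $M$. Every
$y\notin M$ equals $U(\pi(y))$, so $U$ is surjective. For $x\notin P$,
equation \eqref{eq:seed-label} and \ref{F:label} give $\pi(U(x))=x$. Hence
$U$ is injective on $X\setminus P$. The same identity gives
$U(\pi(U(x)))=U(x)$, so $U(X\setminus P)$ is disjoint from $M=U(P)$. Thus
$U$ is injective.

Next let $\norm{x-x'}\le1$. By \eqref{eq:gap}, the set $\set{x,x'}$ meets
at most one of the balls $B_{n,y}$. By \ref{F:outside}, the map $U$
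therefore agrees on this set either with $(W,0)$ or with a single map
$F_{p_{n,y},\,y}$. Lemma~\ref{lem:seed} and \ref{F:short} give
$\norm{U(x)-U(x')}=\norm{x-x'}$.

Finally, all coordinates of a point of $B_{n,y}$ have absolute value at
least $R_y\ge1$. The points $0$ and $a=(3,0,0,\dots)$ therefore lie in
$X_0$, and
\[
\norm{U(a)-U(0)}=\norm{W(a)-W(0)}\le2<3=\norm{a}.
\]
So $U$ is not an isometry.
\end{proof}

The space $\ell_\infty$ has density $\mathfrak c$. Under the continuum
hypothesis, Mori's theorem shows that the source of a counterexample cannot
have smaller density. Our argument does not settle the following question.

\begin{problem}
Can one prove in ZFC that Problem~155 has a counterexample whose source has
density $\aleph_1$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{basso}
G.~Basso,
\emph{On a problem of Mazur and Sternbach},
preprint (2023), arXiv:2308.08400.

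\bibitem{cs}
M.~J. Colbrook and S.~Sadeghi,
\emph{A separable Banach space with a nonplastic unit ball},
preprint (2026), arXiv:2612.12098.

\bibitem{ishiki}
Y.~Ishiki,
\emph{A counterexample to Scottish Book Problem 155},
preprint (2026), arXiv:2609.29665.

\bibitem{mauldin}
R.~D. Mauldin (ed.),
\emph{The Scottish Book},
2nd ed., Birkh\"auser, Cham, 2015.

\bibitem{mori}
M.~Mori,
\emph{On the Scottish Book Problem 155 by Mazur and Sternbach},
C. R. Math. Acad. Sci. Paris \textbf{362} (2024), 813--816.

\end{thebibliography}

\end{document}
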